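\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Counting Shows that Matroids, and Only Matroids,\\ are Immune to Braess Paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a congestion game, cheaper resources or smaller demands can raise the equilibrium cost of some resource. Fujishige, Goemans, Harks, Peis and Zenklusen proved that, for nonatomic games, this is impossible exactly when the minimal strategies of each population are the bases of a matroid. We give a short combinatorial proof of their theorem in full generality. Sufficiency follows by counting the load on one set of resources, using one submodular inequality. Necessity follows from an explicit game in which only one cost function is not constant. The proof needs no potential function, no optimality conditions and no polyhedra. It also yields their characterization of universal immunity to the strong Braess paradox.
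\end{abstract}

\section{Introduction.}

Congestion games (Rosenthal~\cite{Rosenthal}) describe players who each pick a set of resources and pay for every resource according to how heavily it is used. In the \emph{nonatomic} version the players are infinitesimal and come in \emph{populations}, each with its own family of allowed sets. The standard example is Wardrop's model of road traffic~\cite{Wardrop}, where the allowed sets are paths. At a \emph{Wardrop equilibrium} everybody uses a cheapest allowed set. Such equilibria are usually studied as the minimizers of the convex potential of Beckmann et al.~\cite{Beckmann}. Here we work directly with their definition.

\subsection{Braess Paradox.}\label{sec:example}

Braess~\cite{Braess} observed that improving a network can make its equilibrium worse. Three resources $e,f,g$ are enough to see an effect of this kind. Let a population of mass $1/2$ choose between $\{e\}$ and $\{f,g\}$. Suppose that $e$ costs $1$, that $f$ costs $2$, and that the cost of $g$ equals its load. Then everybody uses $e$, and $g$ costs nothing. If $f$ becomes free, everybody moves to $\{f,g\}$, and the cost of $g$ rises to $1/2$.

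A rise in the cost of a resource, after costs or demands were lowered, is called a \emph{weak} Braess paradox. A rise in the cost paid by a population is called a \emph{strong} one. In the example, a small second population confined to $g$ would suffer a strong paradox.

\subsection{Our Results and Techniques.}

\paragraph{Weak Braess Paradox.}
We give a new proof of the main theorem of Fujishige, Goemans, Harks, Peis and Zenklusen~\cite{FGHPZ}.
\begin{framed}
\noindent The weak Braess paradox is impossible if and only if the inclusion-wise minimal strategies of each population are the bases of a matroid.
\end{framed}

For sufficiency, the proof in~\cite{FGHPZ} minimizes the Beckmann potential over a sum of polymatroid base polytopes. It uses the optimality conditions and the simultaneous exchange property for these polytopes, and it treats cost reductions, demand reductions and non-minimal strategies in three separate lemmas. We consider instead the set $U$ of resources whose cost rises past a fixed threshold. The load on each of them must have grown. But submodularity of the rank function shows that no player uses more resources of $U$ than before. So $U$ is empty.

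For necessity, the proof in~\cite{FGHPZ} combines the description of matroid polytopes by their edge directions, an analysis of the edges of dominants of Minkowski sums, and a perturbation argument with the Karush--Kuhn--Tucker conditions. We find the example of Section~\ref{sec:example} inside any non-matroid, and make the population concerned larger than all the others together.

Each direction takes one lemma. The only results that we use without proof are the base axiom and the submodularity of the rank function of a matroid.

\paragraph{Strong Braess Paradox.}
Fujishige et al.\ also showed that the same matroid condition characterizes immunity to the strong paradox under all ways of sharing resources among the populations. In our approach this needs no second construction: the game built for the weak paradox serves again.

\subsection{Related Literature.}

Both theorems proved here are due to Fujishige et al.~\cite{FGHPZ}, and we know of no other proof of the first. Our contribution is the shorter route, whose ingredients have the following origins.

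Comparing level sets by submodularity is a standard technique in parametric submodular minimization (Topkis~\cite{Topkis}) and in the theory of lexicographically optimal bases (Fujishige~\cite{Fujishige80}; see also Bach~\cite{Bach}, and Hathcock et al.~\cite{Hathcock} on the monotonicity of water levels). We apply it to two single strategies rather than to points of a base polytope. Adding up the demand for the goods whose prices rose is a classical device in the study of substitutes. For singleton congestion games, Cominetti, Dose and Scarsini~\cite{CDS} prove monotonicity in the demands by a related local argument, which groups resources by the direction in which their load changes.

Lemma~\ref{lem:obstruction} below is a version of a known fact about non-matroids; see Ackermann, R\"oglin and V\"ocking~\cite{ARV}, Harks and Peis~\cite{HP}, and~\cite[Lemma~4.4]{FGHPZ}. It amounts to the forbidden minor for matroid base clutters discussed by Blasiak et al.~\cite{Blasiak}. We include a proof. The three-resource example lives on the triangle network of Fisk~\cite{Fisk}. Up to constants, it is the example used in~\cite[Section~4]{FGHPZ} for the \emph{strong} paradox, where one may choose how the populations overlap. What we add is that it also settles the weak paradox, where the overlap is prescribed and all demands are positive.

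Among later works, Harks, Klimm and Peis~\cite{HKP} study sensitivity over integral polymatroids. Chen, Wang and Yu~\cite{CWY} characterize immunity to the strong paradox for a prescribed overlap, which was left open in~\cite{FGHPZ}. They recover the immunity of matroids to the strong paradox from their criterion, which rests on local sensitivity formulas and an approximation argument.

\section{Nonatomic Congestion Games.}

A \emph{model} $\M=(N,E,(\cS_i)_{i\in N},(c_a)_{a\in E},(d_i)_{i\in N})$ has populations $N=\{1,\dots,n\}$ and a finite set $E$ of resources. Population $i$ has a demand $d_i>0$ and a non-empty family $\cS_i\subseteq 2^E$ of \emph{strategies}. Resource $a$ has a continuous nondecreasing cost function $c_a:\R_{\ge0}\to\R_{\ge0}$. A \emph{strategy distribution} $x$ consists of numbers $x^i_S\ge0$ with $\sum_{S\in\cS_i}x^i_S=d_i$ for each $i$. It puts on resource $a$ the \emph{load}
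\[
x_a=\sum_{i\in N}\ \sum_{S\in\cS_i:\,a\in S}x^i_S .
\]
All families of strategies in this paper are non-empty. The \emph{clutter} $\cS^{\min}$ of a family $\cS$ consists of its inclusion-wise minimal members. We write $X-e$ for $X\setminus\{e\}$ and $X+f$ for $X\cup\{f\}$.

\subsection{Matroids.}

A \emph{matroid} on $E$ is given by a non-empty family of \emph{independent} sets that is closed under taking subsets and has the augmentation property: if $I,J$ are independent and $|I|<|J|$, then $I+a$ is independent for some $a\in J\setminus I$. The maximal independent sets are the \emph{bases}, and $\rk(A)$ is the largest size of an independent subset of $A$. We use two textbook facts (see~\cite[Chapter~39]{Schrijver}).
\begin{itemize}
\item \emph{Base axiom.} A non-empty family $\B\subseteq2^E$ is the base set of a matroid if and only if, for all $X,Y\in\B$ and $e\in X\setminus Y$, some $f\in Y\setminus X$ has $X-e+f\in\B$.
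\item \emph{Submodularity.} $\rk(A\cup A')+\rk(A\cap A')\le\rk(A)+\rk(A')$ for all $A,A'\subseteq E$.
\end{itemize}
We also need the familiar greedy property. If $B$ is a base of minimum weight for $w\in\R^E$, and $L=\{a\in E\mid w_a\le\lambda\}$ for some $\lambda\in\R$, then
\begin{equation}\label{eq:greedy}
|B\cap L|=\rk(L).
\end{equation}
Indeed, otherwise $(B\cap L)+e$ is independent for some $e\in L\setminus B$. Augmenting this set from $B$ gives a base $B-f+e$ with $f\in B\setminus L$. It is lighter than $B$, because $w_e\le\lambda<w_f$.

\subsection{Wardrop Equilibria.}

Given weights $w\in\R^E_{\ge0}$, a member $S$ of a family $\cS$ is \emph{$w$-cheapest} if it minimizes $w(S)=\sum_{a\in S}w_a$ over $\cS$. A strategy distribution $x$ defines the weights $p_a=c_a(x_a)$. It is a \emph{Wardrop equilibrium} if $x^i_S>0$ implies that $S$ is $p$-cheapest in $\cS_i$. Each player of population $i$ then pays $\pi_i(x)=\min_{S\in\cS_i}p(S)$.

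\subsection{The Braess Paradox.}

A model $\bar\M$ is a \emph{reduction} of $\M$ if it has the same populations, resources and strategies, and its costs and demands satisfy $\bar c_a(t)\le c_a(t)$ and $\bar d_i\le d_i$ for all $a$, $t$ and $i$.

\begin{definition}[Weak/Strong Braess paradox, following~\cite{FGHPZ}]
Consider all models $\M$ on the set systems $(E,\cS_i)_{i\in N}$, all reductions $\bar\M$ of $\M$, and all Wardrop equilibria $x$ of $\M$ and $\bar x$ of $\bar\M$. The set systems are \emph{immune to the weak Braess paradox} if always $\bar c_a(\bar x_a)\le c_a(x_a)$ for all $a\in E$. They are \emph{immune to the strong Braess paradox} if always $\bar\pi_i(\bar x)\le\pi_i(x)$ for all $i\in N$, where $\bar\pi_i$ is the cost in $\bar\M$.
\end{definition}

\section{The Characterization of the Weak Braess Paradox.}

\begin{framed}
\begin{theorem}[{\cite[Theorem~3.1]{FGHPZ}}]\label{thm:weak}
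For any set systems $(E,\cS_i)_{i\in N}$, the following are equivalent.
\begin{enumerate}
\item[\rm(I)] For every $i\in N$, the clutter $\cS_i^{\min}$ is the base set of a matroid on $E$.
\item[\rm(II)] The set systems are immune to the weak Braess paradox.
\end{enumerate}
\end{theorem}
\end{framed}

\subsection{Proof of Theorem~\ref{thm:weak}: (I) $\Rightarrow$ (II).}

We first compare two best responses of a single player, and then sum over all players.

\begin{lemma}\label{lem:threshold}
Let $\cS^{\min}$ be the base set of a matroid on $E$. Let $p,\bar p\in\R^E_{\ge0}$ and $\lambda\ge0$, and put
\[
U=\{a\in E\mid p_a\le\lambda<\bar p_a\}.
\]
If $S$ is $p$-cheapest and $\bar S$ is $\bar p$-cheapest in $\cS$, then $|\bar S\cap U|\le|S\cap U|$.
\end{lemma}

\begin{proof}
Choose bases $B\subseteq S$ and $\bar B\subseteq\bar S$. Bases belong to $\cS$ and weights are non-negative. Hence $B$ is $p$-cheapest, $\bar B$ is $\bar p$-cheapest, and $\bar p$ vanishes on $\bar S\setminus\bar B$. As $\bar p$ is positive on $U$, we have $\bar S\cap U=\bar B\cap U$.

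Let $L=\{a\mid p_a\le\lambda\}$ and $\bar L=\{a\mid\bar p_a\le\lambda\}$, so that $U=L\setminus\bar L$. Then
\begin{align*}
|\bar S\cap U|&=|\bar B\cap(L\cup\bar L)|-|\bar B\cap\bar L|\\
&\le\rk(L\cup\bar L)-\rk(\bar L)&&\text{($\bar B$ is independent, and \eqref{eq:greedy})}\\
&\le\rk(L)-\rk(L\cap\bar L)&&\text{(submodularity)}\\
&\le|B\cap L|-|B\cap L\cap\bar L|&&\text{(\eqref{eq:greedy}, and $B$ is independent)}\\
&=|B\cap U|\le|S\cap U|.&&\qedhere
\end{align*}
\end{proof}

\paragraph{From One Player to Equilibria.}
Assume (I), and let $x$ and $\bar x$ be equilibria of a model and of a reduction of it. Put $p_a=c_a(x_a)$ and $\bar p_a=\bar c_a(\bar x_a)$. Suppose that $p_g<\bar p_g$ for some resource $g$. Define $U$ as in Lemma~\ref{lem:threshold} with $\lambda=p_g$, so that $g\in U$. Every $a\in U$ satisfies $c_a(x_a)<\bar c_a(\bar x_a)\le c_a(\bar x_a)$, and therefore $x_a<\bar x_a$.

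On the other hand, let $k_i\ge0$ be the least value of $|S\cap U|$ over the $p$-cheapest $S\in\cS_i$. The strategies that population $i$ uses in $x$ contain at least $k_i$ resources of $U$. By Lemma~\ref{lem:threshold}, those that it uses in $\bar x$ contain at most $k_i$. Thus
\[
\sum_{a\in U}\bar x_a\ \le\ \sum_{i\in N}\bar d_ik_i\ \le\ \sum_{i\in N}d_ik_i\ \le\ \sum_{a\in U}x_a .
\]
Since $U$ is non-empty, this is a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:weak}: (II) $\Rightarrow$ (I).}\label{sec:necessity}

We first locate the choice between $\{e\}$ and $\{f,g\}$ inside a non-matroid, and then turn it into a game. An \emph{obstruction} $(W,e,f,g)$ for a family $\cS\subseteq2^E$ is a set $W\subseteq E$ with three distinct elements $e,f,g\in W$ such that
\begin{enumerate}
\item[(a)] each of $W-e$ and $W-f-g$ contains a strategy of $\cS$, and
\item[(b)] every strategy of $\cS$ inside $W-e$ contains both $f$ and $g$.
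\end{enumerate}

\begin{lemma}\label{lem:obstruction}
If $\cS$ has no obstruction, then $\cS^{\min}$ is the base set of a matroid.
\end{lemma}

\begin{proof}
Let $X,Y\in\cS^{\min}$ and $e\in X\setminus Y$. Choose a minimal $D\subseteq Y\setminus X$ such that $(X-e)\cup D$ contains a strategy; the set $Y\setminus X$ itself has this property. Every strategy inside $(X-e)\cup D$ then contains $D$, and $D\ne\emptyset$ because $X$ is minimal. Two distinct elements $f,g\in D$ would give the obstruction $(X\cup D,e,f,g)$. So $|D|=1$, and we have found
\[
f\in Y\setminus X\quad\text{and}\quad Z\in\cS^{\min}\quad\text{with}\quad f\in Z\subseteq X-e+f .
\]
Apply this conclusion to $(Z,X,f)$ in place of $(X,Y,e)$. It gives $h\in X\setminus Z$ such that $Z-f+h$ contains a strategy. But $Z-f+h\subseteq X$, so $Z-f+h=X$ by minimality of $X$. As $e\notin Z$, this forces $h=e$. Hence $X-e+f=Z\in\cS^{\min}$, which is the base axiom.
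\end{proof}

\paragraph{From an Obstruction to a Paradox.}
Suppose that (I) fails, say for population~$1$. By Lemma~\ref{lem:obstruction}, the family $\cS_1$ has an obstruction $(W,e,f,g)$. Define two weight vectors, which differ only at $f$:
\[
\begin{array}{c|ccccc}
 & \ e\ & \ f\ & g & \text{rest of }W & E\setminus W\\ \hline
w & 1 & 2 & 1/2 & 0 & 2\\
\bar w & 1 & 0 & 1/2 & 0 & 2
\end{array}
\]

\emph{Every $w$-cheapest strategy of $\cS_1$ avoids $g$.} By (a) there is a strategy inside $W-f-g$, and it weighs at most $1$. By (b) every strategy contains $e$, $f$ or a resource outside $W$, so one that also contains $g$ weighs at least $3/2$.

\emph{Every $\bar w$-cheapest strategy of $\cS_1$ contains $g$.} By (a) there are strategies inside $W-e$. By (b) they contain $g$, and they weigh $1/2$. All other strategies weigh at least $1$.

Now define a model $\M$ and a reduction $\bar\M$. Both have demands $d_1=1/2$ and $d_i=1/(2n)$ for $i\ne1$, so all loads lie in $[0,1]$. The costs are
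\[
c_g(t)=\bar c_g(t)=t,\qquad\text{and}\qquad c_a(t)=w_a,\quad\bar c_a(t)=\bar w_a\quad\text{for }a\ne g .
\]
Let $x$ put each population on one of its $w$-cheapest strategies, and let $\bar x$ do the same for $\bar w$. All weights except that of $g$ are integers, so a cheapest strategy stays cheapest when the weight $1/2$ of $g$ is replaced by any number in $[0,1]$. Hence $x$ and $\bar x$ are equilibria of $\M$ and $\bar\M$. Population~$1$ avoids $g$ in $x$ and uses $g$ in $\bar x$, so
\begin{equation}\label{eq:paradox}
c_g(x_g)=x_g\ \le\ \sum_{i\ne1}d_i\ <\ d_1\ \le\ \bar x_g=\bar c_g(\bar x_g).
\end{equation}
Thus (II) fails. This completes the proof of Theorem~\ref{thm:weak}.\qed

\begin{remark}
The paradox constructed in~\cite{FGHPZ} has unit demands and positive, strictly increasing costs. The theorem does not ask for this, but a perturbation of our example provides it, for any prescribed positive demands.

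Change the weights $w_a$, $a\ne f$, slightly, so that they become positive and linearly independent over $\mathbb{Q}$. Let the weight $s$ of $f$ fall from $2$ to $0$. If two distinct sets have equal weight at $s$, then exactly one of them contains $f$, and the difference of their incidence vectors (the one with $f$ minus the other) is determined by $s$. So cheapest strategies are unique except at finitely many $s$, and all populations that switch at the same $s$ gain and lose the same resources. Population~$1$ avoids $g$ for $s$ near $2$ and uses $g$ for $s$ near $0$, so it gains $g$ at some $s_0\in(0,2)$. No population loses $g$ there. Hence, for small $\delta>0$, the load on $g$ is larger at $s_0-\delta$ than at $s_0+\delta$. In both cases, give each resource the cost ``weight plus $\varepsilon t$''. For small $\varepsilon>0$ the cheapest strategies do not change, and the cost of $g$ rises.
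\end{remark}

\section{The Strong Braess Paradox.}

Let $E_i$ be the union of the strategies in $\cS_i$, and let $\tilde E$ be a set of $\sum_{i\in N}|E_i|$ resources. An \emph{embedding} is a tuple of injective maps $\tau_i:E_i\to\tilde E$. It turns each $\cS_i$ into the family $\{\tau_i(S)\mid S\in\cS_i\}$ on $\tilde E$. The set systems are \emph{universally immune} to the strong Braess paradox if their images under every embedding are immune to it.

\begin{framed}
\begin{theorem}[{\cite[Theorem~4.3]{FGHPZ}}]\label{thm:strong}
Suppose that $n\ge2$ and that no strategy is empty. Then {\rm(I)} and {\rm(II)} are also equivalent to the following.
\begin{enumerate}
\item[\rm(III)] The set systems are universally immune to the strong Braess paradox.
\end{enumerate}
\end{theorem}
\end{framed}

\begin{proof}
(I) $\Rightarrow$ (III). Embeddings preserve the base axiom. By Theorem~\ref{thm:weak}, a reduction raises the equilibrium cost of no resource, so it cannot raise the cost of a cheapest strategy.

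(III) $\Rightarrow$ (I). Suppose that (I) fails for population~$1$. Lemma~\ref{lem:obstruction}, applied on the ground set $E_1$, gives an obstruction $(W,e,f,g)$ with $W\subseteq E_1$. Pick $S\in\cS_2^{\min}$, which is non-empty by assumption. Embed the sets $E_i$ disjointly, except that one element of $S$ is identified with $g$, and denote all sets and their images by the same letters.

Since $S\cap E_1=\{g\}$, the tuple $(W\cup S,e,f,g)$ is again an obstruction for $\cS_1$. Apply the construction of Section~\ref{sec:necessity} to it, on the ground set $\tilde E$. Under both $w$ and $\bar w$, the strategy $S$ weighs $1/2$. By minimality of $S$, every other strategy of population~$2$ contains a resource of $E_2\setminus S$. Such a resource lies outside $W\cup S$ and weighs $2$. So population~$2$ uses $S$ in both equilibria, and \eqref{eq:paradox} gives $\pi_2(x)=x_g<\bar x_g=\bar\pi_2(\bar x)$.
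\end{proof}

\section{Conclusions}

Both characterizations in~\cite{FGHPZ} come down to the best responses of a single player. On a matroid, a player never takes more of the resources whose cost has risen past a threshold. On any other clutter, making one resource cheaper can draw a player onto a second one. The proof of sufficiency does not use continuity of the costs, and it remains valid when some demands are reduced to zero. We have not reproved the sensitivity results of~\cite{FGHPZ} for general polymatroids, since neither characterization needs them.

\end{document}
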